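\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Defn}{Definition}
\newtheorem*{Notation}{Notation}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\f}[1]{f^{(#1)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jn}{Join}

\begin{document}

\title[The Haagerup planar algebra from one vertex]
{Constructing the Haagerup planar algebra from one vertex of its principal graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peters constructed the Haagerup subfactor by finding a generator for its planar
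algebra inside a graph planar algebra. We give a short proof of her theorem that
can be checked by hand. We write the generator in closed form, using the quadratic
character modulo $3$. The skein relation that evaluates closed diagrams holds
automatically at one end of the graph, and positivity carries it to the other
vertices, so its coefficients are never computed. The same argument identifies the
principal graph, with no appeal to the classification of subfactors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The basic invariants of a subfactor are its index \cite{J83}, its two principal
graphs, and its standard invariant, which Jones axiomatized as a planar algebra
\cite{J99}. Haagerup \cite{Haa} found that the first index above $4$ available to
an irreducible finite-depth subfactor is $\frac{5+\sqrt{13}}2$. At that index one
of the principal graphs has to be
\[
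H=\begin{tikzpicture}[baseline=-1mm]
\draw (-3,0)--(0,0)--(1,.4)--(3,.4) (0,0)--(1,-.4)--(3,-.4);
\foreach \x/\y/\lab in {-3/0/z_0,-2/0/a_0,-1/0/b_0,0/0/c,1/.4/b_1,2/.4/a_1,3/.4/z_1}
  \fill (\x,\y) circle (2pt) node[above]{$\lab$};
\foreach \x/\lab in {1/b_2,2/a_2,3/z_2}
  \fill (\x,-.4) circle (2pt) node[below]{$\lab$};
\end{tikzpicture}
\]

Asaeda and Haagerup \cite{AH} proved that such a subfactor exists by calculating
with connections. Izumi \cite{Iz} obtained it from endomorphisms of a Cuntz algebra
and a Q-system, after solving a system of polynomial equations. Huang \cite{Hu} and
Gannon, Schopieray and Yadav \cite{GSY} have recently built fusion categories of
Izumi's type for all cyclic groups of odd order, without settling unitarity in
general.

A third construction is due to Peters \cite{Pet}. She found a $4$-box $T$ in the
graph planar algebra of $H$, computed six of its moments, and deduced quadratic
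skein relations from Bessel's inequality. That deduction needs dual annular bases
and many coefficients of the Jones-Wenzl idempotents $\f{10}$ and $\f{12}$. She then
evaluated closed diagrams by an Euler characteristic argument, and recognized the
principal graph from Haagerup's classification. Bigelow, Morrison, Peters and Snyder
\cite{BMPS} replaced the evaluation step by the jellyfish algorithm, which rests on
a relation that moves $T$ past two strands. Theirs is the closest proof to ours.
They too obtain the relation by calculating inner products of diagrams containing
large Jones-Wenzl idempotents.

In this paper we prove Peters' main theorem (Theorem \ref{main} below) without
those calculations. Let $A_6$ be the ordinary associative algebra generated by $T$
and the Temperley-Lieb $6$-boxes. The two-strand relation says that
$X=1\otimes1\otimes T$ belongs to $A_6$. Because the legs of $H$ do not branch,
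every $6$-box agrees with some element of $A_6$ on the loops based at $z_0$. Choose
such a $Y\in A_6$ for $X$. The squared norm of $X-Y$ is a function on the even
vertices, and it vanishes at $z_0$. It is easy to see that this function is
constant, so $X=Y$. The only numerical input is the spectrum of $T$ and of its
one-click rotation, and a closed formula for $T$ reduces this to a few small
matrices.

Several ingredients are borrowed. The element $T$ is Peters'. Describing it by its
values on loops near the triple point follows \cite{Pet,BMPS}, and the use of the
two-strand relation in Theorem \ref{subfactor} is the jellyfish algorithm in
algebraic form. Lemma \ref{tower} adapts arguments of Popa \cite{Po} and of Bigelow
and Penneys \cite{BP}; the latter deduce jellyfish relations from the shape of the
principal graph, for a subfactor already known to exist. Scalar-valued inner
products in a graph planar algebra are also exploited by Morrison and Penneys
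\cite{MP}. Lemma \ref{five} uses a known generalization of Wenzl's relation (see
\cite{Pen}). The parts we believe to be new are the formula for $T$, the passage
from one vertex to the whole graph, and the derivation of the $6$-box relation from
the $5$-box relation.

Section \ref{background} fixes conventions. Section \ref{generator} states the
theorem, defines $T$ and proves uniqueness. Section \ref{quadratic} proves the
relations among $4$- and $5$-boxes, and Section \ref{generates} shows that $T$
generates a subfactor planar algebra with principal graph $H$. The relation among
$6$-boxes is not needed for this, and we derive it last, in Section \ref{six}.

\section{Planar algebra background}\label{background}

\subsection{Boxes and tangles}

We use shaded planar $*$-algebras \cite{J99} in which a circle has the value
$\delta>2$. An $n$-box is a rectangle with $n$ strands on top, $n$ on the bottom and
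its star on the left. It has sign $+$ if the starred region is unshaded. Its boundary
points are numbered $1,\dots,2n$ clockwise from the star.

The product $xy$ is $x$ stacked above $y$. Adding a strand on the right or left gives
$x\otimes1$ or $1\otimes x$, and in products we identify $x$ with $x\otimes1$.
Closing the rightmost or leftmost strand gives $E(x)$ or $E'(x)$, and $\tr=E^n$ on
$n$-boxes. Let $U_j$ be the cup-cap on strands $j,j+1$; the $U_j$ with $j<n$ generate
the Temperley-Lieb algebra $TL_n$. For $n$-boxes $x,y$,
\begin{equation}\label{basic}
U_nxU_n=E(x)U_n,\qquad E(xU_ny)=xy,\qquad E(x\otimes1)=\delta x .
\end{equation}
The rotation $\rho^{1/2}$ moves the star one step clockwise, and
$(\rho^{1/2}x)^*=\rho^{-1/2}x^*$.

Put $[0]=0$, $[1]=1$ and $[n+1]=\delta[n]-[n-1]$. The Jones-Wenzl projections
$\f n\in TL_n$ \cite{W} are killed by $U_1,\dots,U_{n-1}$ and satisfy
\begin{equation}\label{wenzl}
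\f{n+1}=\f n\otimes1-\tfrac{[n]}{[n+1]}\f nU_n\f n .
\end{equation}
Both $E$ and $E'$ send $\f n$ to $\frac{[n+1]}{[n]}\f{n-1}$. We write $f=\f4$, for
either shading.

\begin{Defn}
A \emph{subfactor planar algebra} has finite-dimensional box spaces, one-dimensional
$0$-box spaces, equal left and right traces on $1$-boxes, and $\tr(x^*x)>0$ for
$x\ne0$. Its \emph{principal graph} is the principal part of the Bratteli diagram of
its tower of $(n,+)$-box algebras.
\end{Defn}

\subsection{The planar algebra of $H$}

We index the legs of $H$ by $\Z/3$, and call $b_j$ and $z_j$ the even vertices. Set
$d=\frac{3+\sqrt{13}}2$, $h=d-1$ and $\delta=\sqrt{d+1}$. All our arithmetic uses the
following consequences of $d^2=3d+1$:
\[
h^2=h+3=d+2,\qquad dh=2d+1=2h+3,\qquad \delta^2h=3d,\qquad [4]=\delta h,\qquad [5]=2d .
\]
The adjacency matrix $\Lambda$ has Perron-Frobenius eigenvalue $\delta$, with
eigenvector
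\[
\lambda(z_j)=1,\qquad\lambda(a_j)=\delta,\qquad\lambda(b_j)=d,\qquad\lambda(c)=\delta h .
\]

Let $G=PABG(H)$ be the graph planar algebra \cite{J00}. An element $x$ of $G_{n,+}$
(or $G_{n,-}$) is a family of matrices $x_{vw}$, its \emph{blocks}, with $v$ even (or
odd). The rows and columns of $x_{vw}$ are the paths of length $n$ from $v$ to $w$.
The entry $x_{p,q}$ is the coefficient of the loop $p\bar q$, which labels the regions
around the box clockwise from the star. Products and adjoints are taken blockwise,
and the other tangles act as follows.
\begin{itemize}
\item The nonzero entries of $x\otimes1$ are among the $(x\otimes1)_{pu,qu}=x_{p,q}$,
and similarly on the left.
\item A cap sums the coefficients of loops $\cdots vuv\cdots$ over the neighbors $u$
of $v$. The weight is $\sqrt{\lambda(u)/\lambda(v)}$ for a cap on the top or bottom,
and $\lambda(u)/\lambda(v)$ for the side caps $E,E'$. So $(U_j)_{p,q}\neq0$ exactly
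when $p=p_0\cdots p_n$ and $q$ agree away from position $j$ and $p_{j-1}=p_{j+1}$.
\item $\rho^{1/2}$ advances the base point of each loop by one step, and preserves
the number $\sqrt{\lambda(v)\lambda(w)}\,x_{p,q}$ attached to it.
\end{itemize}
A $0$-box is a function on the even or the odd vertices. We call it \emph{scalar} if
it is constant, that is, a multiple of the empty diagram. We have
\begin{equation}\label{trace}
\tr(x)(v)=\sum_w\frac{\lambda(w)}{\lambda(v)}\Tr(x_{vw}).
\end{equation}
Thus $\tr(x^*x)$ vanishes at $v$ if and only if all the blocks $x_{vw}$ vanish.

By \eqref{wenzl}, $\f n\otimes1$ is the sum of $\f{n+1}$ and a projection equivalent
to $\f{n-1}$. So the matrices $R_n=(\operatorname{rank}\f n_{vw})$ obey
$R_n\Lambda=R_{n+1}+R_{n-1}$, and $R_4=\Lambda^4-3\Lambda^2+1$. This gives
\begin{equation}\label{ranks}
\begin{array}{c|c|c|c|c}
(v,w)&(b_j,b_l)&(z_j,b_l),\ (b_j,z_l),\ j\ne l&\text{other even pairs}&(c,c)\\ \hline
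\operatorname{rank}f_{vw}&2&1&0&4
\end{array}
\end{equation}

\subsection{Annular consequences}

A $4$-box $x$ is \emph{uncappable} if all eight caps send it to zero. In that case
$x=fxf$. Write $ATL_n(x)$ for the span of the $n$-box diagrams containing exactly one
copy of $x$. We use the following only in Section \ref{six}.

\begin{Fact}[\cite{GL,J01}]\label{annular}
Let $x\in G_{4,+}$ be a nonzero uncappable eigenvector of $\rho$. Since $\delta>2$,
the spaces $TL_n$ and $ATL_n(x)$ are orthogonal and have dimensions
$\frac1{n+1}\binom{2n}n$ and $\binom{2n}{n-4}$.
\end{Fact}

\section{A generator $T$ in closed form}\label{generator}

\begin{Notation}
As in \cite{Pet}, $\Jn_n(x,x)$ consists of two copies of the $4$-box $x$, one above
the other, joined by their $n$ leftmost strands:
\[
\Jn_4(x,x)=x^2,\qquad \Jn_3(x,x)=xU_4x,\qquad \Jn_2(x,x)=xU_4U_3U_5U_4x .
\]
Also $\Jn_n'(x,x)=\rho^{-1/2}\Jn_n(\rho^{1/2}x,\rho^{1/2}x)$.
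\end{Notation}

\begin{Theorem}[Peters]\label{main}
Up to sign and automorphisms of $H$, exactly one $T\in G_{4,+}$ has the following
properties.
\begin{enumerate}
\item $T=T^*$.
\item $T$ is uncappable.
\item $\rho T=-T$.
\item $T^2=\f4$, and $\Jn'_4(T,T)\in TL_4\oplus\C T$.
\item $\Jn_3(T,T)\in TL_5\oplus ATL_5(T)$.
\item $\Jn'_2(T,T)-\frac{[2]}{[5]}\Jn_2(T,T)\in TL_6\oplus ATL_6(T)$.
\end{enumerate}
It generates a subfactor planar algebra $PA(T)$ whose principal graph is $H$.
\end{Theorem}

\begin{Remark}
The relations are invariant under $T\mapsto-T$ and under automorphisms of $H$, so the
uniqueness asserted in \cite{Pet} has to be read in this sense. We shall see that
there are precisely four solutions. In \cite{Pet}, relation (6) is written using the
component $N$ of $\Jn_2(T,T)$ orthogonal to $TL_6\oplus ATL_6(T)$, which is equivalent.
\end{Remark}

We begin by describing all uncappable $4$-boxes. Give a path $p$ the \emph{weight}
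$\omega(p)$ which has a factor $h$ for each visit to an $a_j$ and a factor $d$ for
each visit to a $z_j$, endpoints included. The \emph{legs} of a loop of length $8$ are
the indices $(j,k,l,m)$ of its four even vertices, in order. Its \emph{sign}
$\epsilon$ has a factor $-1$ for each of its eight vertices that is an $a$ or a $z$.

\begin{Lemma}\label{tensor}
The uncappable elements of $G_{4,\pm}$ are exactly those of the form
\begin{equation}\label{form}
x_{p,q}=\epsilon(p\bar q)\sqrt{\omega(p)\omega(q)}\;t(j,k,l,m),
\end{equation}
where $(j,k,l,m)$ are the legs of $p\bar q$, and $t\colon(\Z/3)^4\to\C$ sums to zero
in each variable separately and has $t(j,j,j,j)=0$ for all $j$.
\end{Lemma}

\begin{proof}
Put $\hat x(p\bar q)=x_{p,q}/\sqrt{\omega(p)\omega(q)}$. Up to a constant,
$1/\omega(p)$ is the product of $\lambda$ over the vertices of $p$. So $x$ is
uncappable if and only if $\sum_{u}\hat x(\cdots vuv\cdots)=0$ at all eight positions.

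For $v=a_j$ this says that replacing $z_j$ by $b_j$ negates $\hat x$. For $v=b_j$ it
says the same of replacing $a_j$ by $c$. Replacements of the first kind and then of
the second turn any loop into the loop with the same legs that visits only $c$ and the
$b$'s. Hence these two families of conditions say that $x$ has the form \eqref{form}.
The conditions for $v=c$ then say that $t$ sums to zero in each variable. Those for
$v=z_j$ say that $\hat x$ vanishes on loops containing $z_ja_jz_j$, and every such
loop has legs $(j,j,j,j)$.
\end{proof}

We call $t$ the \emph{tensor} of $x$. Looking at loops through $c$ and the $b$'s, we
see that for $x\in G_{4,+}$ the tensors of $x^*$, $\rho x$ and $\rho^{1/2}x$ are
\begin{equation}\label{symm}
\overline{t(j,m,l,k)},\qquad t(m,j,k,l),\qquad \tfrac\delta3\,t(m,j,k,l).
\end{equation}
Here $\frac\delta3=\lambda(b_j)/\lambda(c)$.

Formula \eqref{form} makes eigenvalues easy to find. Sort the paths from $v$ to $w$
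into \emph{classes} according to the legs of their interior even vertices. Then
$x_{vw}=\pm V^*MV$, where $M$ is the matrix of values of $t$ on pairs of classes, and
column $p$ of $V$ has the single nonzero entry $\pm\sqrt{\omega(p)}$, in the row of the
class of $p$. The overall sign is $+$ if $v,w\in\{c,b_0,b_1,b_2\}$. Therefore
\emph{the nonzero eigenvalues of $x_{vw}$ are those of $\pm MD$}, where $D=VV^*$ is the
diagonal matrix of total weights of the classes.

For even $v,w$ the class of a path is the leg of its midpoint, and the weights are as
follows ($j\ne l$).
\begin{itemize}
\item From $b_j$ to $b_j$, class $j$ contains four paths with midpoint $b_j$ and one
with midpoint $z_j$. Its weight is $(1+h)^2+h^2d=2d(d+1)$. The other classes have
weight $1$.
\item From $b_j$ to $b_l$, classes $j$ and $l$ have weight $1+h=d$, and the third has
weight $1$.
\item From $z_j$ to $b_l$ there is one path, and the block is the number
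$-dh\,t(j,j,l,j)$. Likewise the $(b_j,z_l)$ block is $-dh\,t(j,l,l,l)$.
\end{itemize}

Let $\chi$ be the quadratic character of $\Z/3$, so $\chi(0)=0$ and $\chi(\pm1)=\pm1$.
For real $\alpha,\beta$ let $T_{\alpha,\beta}\in G_{4,+}$ have the tensor
\begin{equation}\label{formula}
t(j,k,l,m)=\alpha\,\chi(k+m-j-l)+i\beta\,\chi(j-l)\chi(k-m).
\end{equation}
By Lemma \ref{tensor} and \eqref{symm}, it satisfies (1), (2) and (3). It is fixed by
the automorphism $j\mapsto j+1$ of $H$, while $j\mapsto-j$ sends it to
$T_{-\alpha,\beta}$.

\begin{Lemma}\label{square}
$T_{\alpha,\beta}^2=f$ if and only if $dh\alpha=\pm1$ and $\beta^2=h\alpha^2$.
\end{Lemma}

\begin{proof}
We go through the blocks in \eqref{ranks}. Those where $f$ has rank one equal
$\pm dh\alpha$. By symmetry it remains to treat $(b_0,b_0)$ and $(b_0,b_1)$, where
\begin{align*}
M&=\begin{pmatrix}0&\alpha&-\alpha\\ \alpha&-\alpha&0\\-\alpha&0&\alpha\end{pmatrix},
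&D&=\operatorname{diag}(2d(d+1),1,1),\\
M&=\begin{pmatrix}-\alpha&i\beta&\alpha-i\beta\\-i\beta&\alpha&-\alpha+i\beta\\
\alpha+i\beta&-\alpha-i\beta&0\end{pmatrix},
&D&=\operatorname{diag}(d,d,1),
\end{align*}
respectively. Both blocks are self-adjoint, have trace zero, and are supported on the
rank two projection $f_{vw}$. So each squares to $f_{vw}$ exactly when
$\Tr\big((MD)^2\big)=\sum_{k,m}D_kD_m|M_{km}|^2$ equals $2$. The two sums are
\[
(8d(d+1)+2)\alpha^2=2d^2h^2\alpha^2,\qquad
(2d^2+4d)(\alpha^2+\beta^2)=2dh^2(\alpha^2+\beta^2).
\]
They both equal $2$ if and only if $dh\alpha=\pm1$ and $\alpha^2+\beta^2=d\alpha^2$.
\end{proof}

\begin{Defn}
$T=T_{\alpha,\beta}$ with $\alpha=\frac1{dh}=\frac{4-\sqrt{13}}3$ and
$\beta=\sqrt h\,\alpha$.
\end{Defn}

The four solutions in Lemma \ref{square} differ by sign and by $j\mapsto-j$. So the
next theorem contains the uniqueness part of Theorem \ref{main}.

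\begin{Theorem}\label{unique}
Suppose $0\ne x\in G_{4,+}$ satisfies (1), (2), (3) and $x^2\in TL_4+\C x$. Then $x$
is a positive multiple of one of these four solutions.
\end{Theorem}

\begin{proof}
Since $x=fxf$, we have $x^2=\gamma f+\kappa x$. Taking traces shows that $\gamma>0$,
and we rescale so that $\gamma=1$. Let $t$ be the tensor of $x$. As
$t(j,j,j+1,j)=-t(j,j,j-1,j)$, the blocks $(z_j,b_{j\pm1})$ are opposite numbers
$\pm u$. From $u^2=1+\kappa u=1-\kappa u$ we get $u\neq0$ and $\kappa=0$. So $x^2=f$.

By \eqref{symm}, $t$ changes sign under a cyclic shift, and is conjugated by each of
the swaps $j\leftrightarrow l$ and $k\leftrightarrow m$. An antisymmetric $3\times3$
matrix with zero row sums is a multiple of $\chi(j-l)$, so
$\operatorname{Im}t=\beta'\chi(j-l)\chi(k-m)$ for some real $\beta'$. A symmetric
$3\times3$ matrix with zero row sums is determined by its diagonal, so
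$\operatorname{Re}t$ is determined by the real numbers $y_{jk}=t(j,k,j,k)=-y_{kj}$.

For the block $(b_j,b_j)$ we have $M_{jj}=0$ and $M_{j,j+1}=-t(j,j,j+1,j)\ne0$. So $M$
is indefinite, and so is $V^*MV$, because $V$ is onto. Its two nonzero eigenvalues are
therefore $1$ and $-1$, and $0=\Tr(MD)=y_{j,j+1}+y_{j,j-1}$. Hence $y_{j,j+1}$ is
independent of $j$, that is, $y_{jk}=\alpha'\chi(j-k)$. These are the values given by
\eqref{formula} for $T_{\alpha',\beta'}$. So $x=T_{\alpha',\beta'}$, and Lemma
\ref{square} applies.
\end{proof}

\section{Quadratic relations among $4$- and $5$-boxes}\label{quadratic}

Let $L_n=TL_n+ATL_n(T)$, for either shading. These spaces are preserved by adjoints
and annular tangles. By (2) and (3), $L_n=TL_n$ for $n\le3$ and
$L_{4,+}=TL_4+\C T$. Put
\[
S=-i\rho^{1/2}T=i\rho^{-1/2}T,\qquad s=\frac{\sqrt h}{\delta}=\frac{\delta h^2\beta}3 .
\]
Then $S$ is self-adjoint and uncappable, with tensor $\frac{i\delta}3t$, where $t$ is
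the tensor of $T$. Since $\delta^2=h+2$,
\begin{equation}\label{s}
s-s^{-1}=-\frac{2s}h,\qquad s+s^{-1}=\frac{2ds}h=\delta s\,\frac{[5]}{[4]} .
\end{equation}

\subsection{Joining four strands}

The following lemma completes the proof of (4).

\begin{Lemma}\label{four}
$S^2=f+(s-s^{-1})S$.
\end{Lemma}

\begin{proof}
Let $Y=S^2-f-(s-s^{-1})S$. We first check that $Y$ is uncappable. Caps on the top and
bottom kill each term. Bending down the top right strand of $S$ gives $-i$ times the
result of bending down the top left strand of $T$. Stacking each of these on its
adjoint, we get $E(S^2)=E'(T^2)=\frac{[5]}{[4]}\f3$. So $E(Y)=0$. In the same way
$E'(S^2)=E(T^2)$, and $E'(Y)=0$.

The tensor of $Y$ consists of entries of $Y_{cc}$, so by Lemma \ref{tensor} it is
enough to show that $Y_{cc}=0$. As $f_{cc}$ has rank $4$, it is enough to find four
eigenvalues of $S_{cc}$ in $\{s,-s^{-1}\}$.

The paths from $c$ to $c$ are $cb_jcb_kc$, of weight $1$, and $cb_ja_jb_jc$, of weight
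$h$. The classes are the pairs $(j,k)$, on which we use the coordinates $\xi=k-j$ and
$\eta=j+k$. Then $D=1+h\one_{\xi=0}$. Since $\chi(u)\chi(v)=\one_{u=v}-\one_{u=-v}$,
we have $M=\frac{i\delta}3M_0$, where $M_0$ has entries
\[
t(j,k,k',j')=\alpha\,\chi(\xi-\xi')+i\beta\,(\one_{\xi=-\xi'}-\one_{\eta=\eta'}).
\]
Let $\phi$ be any function of $\eta$ with sum zero, and consider also the functions
$\chi=\chi(\xi)$ and $\psi=3\cdot\one_{\xi=0}-1$. Summing over $\xi'$ and $\eta'$ gives
\begin{align*}
M_0D\phi&=-i\beta(3+h)\,\phi,\\
M_0D\chi&=-3i\beta\,\chi-3\alpha\,\psi,\\
M_0D\psi&=(3+2h)(3\alpha\,\chi+i\beta\,\psi).
\end{align*}
The first line gives $MD$ the eigenvalue $\delta h^2\beta/3=s$ twice. On the span of
$\chi$ and $\psi$, the map $M_0D$ has trace $2ih\beta$ and determinant
$3dh(\beta^2+3\alpha^2)=3dh^3\alpha^2=3h/d$. So on this span $MD$ has trace
$-2s/h=s-s^{-1}$ and determinant $-\delta^2h/(3d)=-1$. The other two eigenvalues are
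therefore $s$ and $-s^{-1}$.
\end{proof}

\subsection{Joining three strands}

\begin{Lemma}\label{five}
Modulo $TL_5$,
\begin{equation}\label{SUS}
SU_4S\equiv s\Big(fU_4S+SU_4f-\frac{[5]}{[4]}\,S\otimes1\Big).
\end{equation}
Moreover $TU_4T=\pm\rho^{5/2}(SU_4S)$, so (5) holds.
\end{Lemma}

\begin{proof}
By Lemma \ref{four}, $P=(sf-S)/(s+s^{-1})$ is a projection. By \eqref{s},
$E(P)=\delta^{-1}\f3$. It follows from \eqref{basic} that $\delta PU_4P$ is a
projection under $P\otimes1$, and that $E$ sends both of them to $\delta P$. Their
difference is a projection of trace zero, so
\[
P\otimes1=\delta\,PU_4P .
\]
Expanding this and using \eqref{s} gives \eqref{SUS}. The half turn of $SU_4S$ is
$(-i)^2$ times a diagram which differs from $TU_4T$ only in the positions of the stars
on the two $T$s. By (3), these affect only the sign.
\end{proof}

Call strands between two boxes \emph{parallel} if consecutive ones bound empty discs.
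Write $J=\Jn_2(T,T)$ and $J'=\Jn_2'(T,T)$.

\begin{Corollary}\label{two}\leavevmode
\begin{enumerate}
\item[(a)] A diagram in which two $T$s are joined by three parallel strands is a linear
combination of diagrams with fewer $T$s.
\item[(b)] A diagram with two $T$s and $2n\le12$ boundary points lies in $L_n$, unless
$n=6$ and it is, up to a scalar, a rotation of $J$ or $J'$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) One of the two regions flanking the three strands is unshaded. Move both stars
there using (3), and apply (5).

(b) Remove empty circles. If some strand has both ends on one $T$, take an innermost
such strand. It cannot enclose the other $T$, whose eight strands would then have at
most six places to end. So it is a cap, and the diagram is zero. Otherwise the $T$s
are joined by at least $8-n$ strands, and these are parallel. Now (a) applies unless
$n=6$ and there are exactly two of them. In that case each $T$ is attached to six
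consecutive boundary points, as in the rotations of $J$ and $J'$.
\end{proof}

\section{$T$ generates a planar algebra with principal graph $H$}\label{generates}

\begin{Defn}
Let $A_n\subset G_{n,+}$ be the algebra generated under multiplication by $TL_n$ and,
if $n\ge4$, by $T$. For $x\in G_{n,+}$ let $r(x)=(x_{z_0w})_w$ be its restriction to
loops based at $z_0$, and let $B_n=r(G_{n,+})$.
\end{Defn}

Thus $A_n$ is a $*$-algebra, and $B_0\subset B_1\subset\cdots$ is the tower of path
algebras of $H$ based at $z_0$. By \eqref{trace},
\begin{equation}\label{vertex}
\text{if $\tr(x^*x)$ is scalar and $r(x)=0$, then $x=0$.}
\end{equation}

\begin{Lemma}\label{tower}\leavevmode
\begin{enumerate}
\item[(a)] $E(A_n)\subset A_{n-1}$. In particular $\tr$ takes scalar values on $A_n$.
\item[(b)] $A_6$ is spanned by linear combinations of diagrams with at most two $T$s.
\item[(c)] $r\colon A_n\to B_n$ is an isomorphism.
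\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $n\le4$ this is clear, since $T^2=f$ gives $A_4=TL_4+\C T$. For $n\geq4$, the
algebra $A_{n+1}$ is generated by $A_n$ and $U_n$. If $E(A_n)\subset A_{n-1}$, then
\eqref{basic} gives
\[
A_{n+1}=A_n+\operatorname{span}(A_nU_nA_n),
\]
and hence $E(A_{n+1})\subset A_n$.

(b) This formula for $n=4$, together with (5), gives $A_5\subset L_5$. Now use it for
$n=5$.

(c) Injectivity follows from (a) and \eqref{vertex}. For surjectivity use induction,
starting from $B_0=B_1=\C$. Suppose there is a path $\pi$ of length $n-2$ from $z_0$ to
$w$. Let $p,q$ be paths of length $n-1$ from $z_0$ to neighbors $u,u'$ of $w$. In terms
of matrix units, $e_{p,\pi u}\,r(U_{n-1})\,e_{\pi u',q}$ is a nonzero multiple of
$e_{pw,qw}$. So $r(A_n)$ contains the whole $(z_0,w)$ block of $B_n$.

The remaining blocks belong to vertices at distance exactly $n$ from $z_0$, and are
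$1\times1$. There is at most one of them unless $n=4,5,6$. In those cases there are
two, and $T$ takes the value $1$ on one and $-1$ on the other. So $1$ and $T$ account
for these blocks.
\end{proof}

We can now prove the two-strand jellyfish relation.

\begin{Theorem}\label{jellyfish}
$1\otimes1\otimes T\in A_6$.
\end{Theorem}

\begin{proof}
Put $X=1\otimes1\otimes T$. We claim that $\tr(yX)$ is scalar for all $y\in A_6$. By
Lemma \ref{tower}(b) and Corollary \ref{two}(b), it suffices to treat $y\in L_6$ and
the rotations of $J$ and $J'$. In the first case we have closed diagrams with at most
two $T$s, and these are scalar by Corollary \ref{two}(b). In the second case, the $T$
of $X$ is joined by eight parallel strands to the boundary points $3,\dots,10$ of $y$.
Each $T$ of $y$ occupies six consecutive boundary points, so three consecutive strands
among the eight end on the same $T$. Corollary \ref{two}(a) then leaves closed
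diagrams with at most two $T$s. This proves the claim.

By Lemma \ref{tower}(c) there is a self-adjoint $Y\in A_6$ with $r(Y)=r(X)$. Then
\[
\tr\big((X-Y)^2\big)=\tr(X^2)-2\tr(YX)+\tr(Y^2).
\]
The first term is scalar because $X^2\in TL_6$, the second by the claim, and the third
by Lemma \ref{tower}(a). So $X=Y$ by \eqref{vertex}.
\end{proof}

\begin{Theorem}\label{subfactor}
$PA(T)_{n,+}=A_n$ for all $n$. Consequently $PA(T)$ satisfies the axioms of a subfactor
planar algebra, and its principal graph is $H$.
\end{Theorem}

\begin{proof}
The homomorphism $x\mapsto1\otimes1\otimes x$ sends $U_j$ to $U_{j+2}$ and $T$ into
$A_6$, so it sends $A_n$ into $A_{n+2}$. Hence $1^{\otimes2k}\otimes T\in A_{2k+4}$ for
all $k$.

Let $\Delta$ be an $(n,+)$-box diagram of $T$s. Isotope it into a stack of layers, each
consisting of vertical strands and one cup, cap, or $T$ with its star on the left. By
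the shading, each $T$ has an even number of strands to its left. Bring all the layers
to a common width $m$ by adding, on the right, unnested cups along their top edges and
caps along their bottom edges. Each layer now lies in $A_m$, and their product is a
power of $\delta$ times $\Delta\,U_{n+1}U_{n+3}\cdots U_{m-1}$. Applying $E^{m-n}$
gives a nonzero multiple of $\Delta$. So $\Delta\in A_n$ by Lemma \ref{tower}(a).

In particular $PA(T)_{0,+}$ and $PA(T)_{1,+}$ are one-dimensional. So is $PA(T)_{1,-}$,
by rotation, and so is $PA(T)_{0,-}$, since its elements satisfy
$\delta x=E'(1\otimes x)$. The two traces agree on $1$-boxes because these are
multiples of a strand. Positivity and finite dimensionality are inherited from $G$.
Finally, $r$ identifies the tower $(PA(T)_{n,+})$, with its Jones projections, with the
tower $(B_n)$. The principal part of the Bratteli diagram of $(B_n)$ is $H$.
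\end{proof}

\begin{Corollary}
There is a subfactor of index $\frac{5+\sqrt{13}}2$ with principal graph $H$.
\end{Corollary}

\begin{proof}
Every subfactor planar algebra with circle value $\delta$ is the standard invariant of
a II$_1$ subfactor of index $\delta^2$ \cite{Po,J99}.
\end{proof}

\section{The relation among $6$-boxes}\label{six}

Only (6) remains. We obtain it by applying (5) to a self-adjoint chain of three $T$s.
In this section $\equiv$ means equality modulo $L_6$. Since $\Jn_2(T,T)$ and
$\Jn_2(S,S)$ are self-adjoint, $J^*=J$ and $(J')^*=\rho J'$. Also $\rho^3J'=J'$: a half
turn exchanges the two boxes and displaces each of their stars by two steps, which
costs $(-1)^2$.

\begin{Lemma}\label{chain}
$2[2]\,J\equiv[5]\,(J'+\rho J')$.
\end{Lemma}

\begin{proof}
For a $5$-box $x$, the product $\Phi(x)=xU_5U_4T$ joins a new $T$ to the boundary points
$8,9,10$ of $x$. Clearly $\Phi(TL_5)\subset L_6$. Suppose that $x$ consists of one $T$
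and an arc joining two adjacent boundary points. If the arc misses $\{8,9,10\}$, then
$\Phi(x)\in L_6$ by Corollary \ref{two}(a). If both its ends are in $\{8,9,10\}$, then
$\Phi(x)=0$. So only the arcs $(7,8)$ and $(10,1)$ matter. Let $w$ be $T$ with the arc
$(7,8)$, with the star of $T$ in the outer starred region, and let
$w'=1\otimes\rho^{1/2}T$. Straightening the strands gives $\Phi(w)=J$ and $\Phi(w')=J'$.

We next find the coefficients of $w$ and $w'$ in $TU_4T$. Put $X_j=U_jU_{j+1}\cdots U_4S$.
Since $\f jX_{j+1}=X_{j+1}$, equation \eqref{wenzl} gives
$\f{j+1}X_{j+1}=X_{j+1}-\frac{[j]}{[j+1]}\f jX_j$. Iterating, as in \cite{FK},
\[
[4]\,fU_4S=[4]X_4-[3]X_3+[2]X_2-X_1 .
\]
Substitute this and its adjoint into \eqref{SUS}. The diagram $X_j$ has the arc
$(j,j+1)$, the diagram $S\otimes1$ has the arc $(5,6)$, and the $X_j^*$ have their arcs
on the bottom. After a half turn, only $X_2$ and $S\otimes1$ have arcs that matter. The
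half turn carries the outer star past three strands of $S$ in $X_2$, and past four in
$S\otimes1$. As $\rho^{3/2}S=-iT$ and $\rho^2S=S$, these two diagrams become $-iw$ and
$-iw'$. So by Lemma \ref{five},
\[
\Phi(TU_4T)\equiv\pm\frac{is}{[4]}\big([2]J-[5]J'\big).
\]
The left side is $TU_4TU_5U_4T$, which is self-adjoint because $U_5$ commutes with $T$.
Subtracting the adjoint of this congruence proves the lemma.
\end{proof}

\begin{proof}[Proof of (6)]
The numbers of paths of length $6$ from $z_0$ to $z_0,b_0,b_1,b_2,z_1,z_2$ are
$5,10,6,6,1,1$. Summing their squares, $PA(T)_{6,+}=A_6\cong B_6$ has dimension $199$.
By Fact \ref{annular}, its subspace $L_6$ has dimension $132+66=198$.

If $J'$ were in $L_6$, then $J$ would be too, by Lemma \ref{chain}. Lemma \ref{tower}(b)
and Corollary \ref{two}(b) would then give $A_6\subset L_6$, which is false. So $J'$
spans $A_6/L_6$, and $\rho J'\equiv\zeta J'$ with $\zeta^3=1$. Conjugating all entries
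and applying $j\mapsto-j$ is an antilinear planar algebra automorphism of $G$ which
sends $T$ to $-T$. It preserves $L_6$ and fixes $J'$ and $\rho J'$, so $\zeta$ is real.
Thus $\zeta=1$, and Lemma \ref{chain} becomes $J'\equiv\frac{[2]}{[5]}J$.
\end{proof}

This completes the proof of Theorem \ref{main}. The constant
$\frac{[2]}{[5]}=\frac12\sqrt{4-\sqrt{13}}$ agrees with the one that Peters found from
inner products.

\begin{Remark}
We also recover the fact that relations (1)--(6) alone evaluate every closed diagram.
Work in the abstract planar $*$-algebra with these relations, taken with the
coefficients they have in $G$. Corollary \ref{two} and Lemma \ref{tower}(a),(b) remain
valid there. By (6) and its adjoint, $W=L_6+\C J$ contains all rotations of $J$ and
$J'$, so it contains $A_6$. But $W$ is spanned by $199$ diagrams and $A_6$ maps onto
$B_6$. So $A_6=W$, which contains $1\otimes1\otimes T$. The proof of Theorem
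\ref{subfactor} then shows that every closed diagram is scalar.
\end{Remark}

\end{document}
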